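# Fourier integral operators of variable rank on classical function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove endpoint Triebel–Lizorkin and Besov–Lipschitz estimates for Fourier integral operators with amplitudes in $S^m_{\rho,\delta}(\mathbb R^n)$, $\delta<1$, whose phase has a frequency Hessian of rank *at most* $\kappa$. The rank may vary arbitrarily. This removes the constant rank hypothesis from a theorem of Israelsson, Mattsson and Staubach, and the smooth factorization condition from a theorem of Seeger, Sogge and Stein. For $p>2$ and $\delta>\rho$ we also raise the admissible order. Our order is optimal unless $p<2$ and $\delta>\max\{\rho,1-\rho\}$. In that range we find the optimal order for phases of uniformly constant rank, and for $\kappa=n-1$.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Decomposition of phases of variable rank. 4. Estimates for the dyadic pieces. 5. Triebel–Lizorkin and Besov–Lipschitz estimates. 6. Sharpness of the order. 7. Estimates for operators on manifolds.

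## 1. Introduction

This paper concerns the action of the Fourier integral operators (FIOs)
$$T_a^\varphi f(x)=\frac1{(2\pi)^n}\int_{\mathbb R^n}e^{i\varphi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi$$
on the spaces $F^s_{p,q}(\mathbb R^n)$ and $B^s_{p,q}(\mathbb R^n)$. The amplitude lies in a Hörmander class $S^m_{\rho,\delta}$. The phase is homogeneous and strongly non-degenerate (Definition 2.2), and has rank at most $\kappa$ (Definition 2.3). Throughout, $1\le\kappa\le n-1$, $0\le\rho\le1$, $0\le\delta<1$, and
$$b=\kappa+(n-\kappa)(1-\rho),\qquad d=n(\delta-\rho)_+,\qquad \rho^*=\max\{\rho,1-\rho\},\qquad d^*=\kappa(\delta-\rho^*)_+ .$$

A. Seeger, C. Sogge and E. Stein [SSS] proved local $L^p$ boundedness, $1<p<\infty$, for amplitudes of type $(1,0)$ and order $-(n-1)|\frac1p-\frac12|$. For type $(\rho,1-\rho)$, $\rho\ge\frac12$, and rank at most $\kappa$, they obtained the order $-b|\frac1p-\frac12|$ under a *smooth factorization condition*. Where the rank equals $\kappa$, the level sets of $\nabla_\xi\varphi$ are affine planes of codimension $\kappa$. The condition requires this fibration to continue smoothly through the points where the rank drops.

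M. Ruzhansky [R1, R2] verified the condition for certain analytic phases of low rank or dimension, and showed that it can fail. For instance, the Hessian of
$$P(\xi_1,\dots,\xi_4)=\xi_1\xi_2^2+(\xi_3-\xi_2\xi_4)^2 \tag{1.1}$$
has rank at most $3$, but its null direction has no continuous extension to $\{\xi_2=\xi_3=0\}$. In [R2] he proposed a conjecture on such singular sets as a route to the sharp $L^p$ estimates for analytic phases. As far as we know, these estimates have remained open under the rank condition alone.

In the Triebel–Lizorkin scale, M. Pramanik, K. Rogers and A. Seeger [PRS] proved local $F^0_{p,p}\to F^0_{p,q}$ endpoint bounds for $p>2$. Global results for type $(1,0)$ are in [IRS], global $L^p$ results for general types are in [CIS], and the pseudodifferential case is treated by B. J. Park [P]. A. Israelsson, T. Mattsson and W. Staubach [IMS, Theorem 5.11] considered phases of *constant* rank $\kappa$ and the order
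$$-b\Big|\frac1p-\frac12\Big|-\frac d2. \tag{1.2}$$
Their theorem gives boundedness on $F^s_{p,q}$ when $2<p<\infty$ and $q\le p$, when $\frac n{n+1}<p<2$ and $q\ge p$, and when $p=q=2$. For the necessity of restrictions on $q$, see [CS].

For $\kappa=n-1$, the order (1.2) has since been improved on Lebesgue and Hardy spaces. Shen and Zhu replaced $d/2$ by $d/p$ for $p>2$ (see the account in [ZL, §1]), and $\rho=0$ is studied in [WH]. Following work of Ye, Zhang and Zhu [YZZ] on $\delta=1$, X. Zhu and W. Li [ZL] gained $d^*(\frac1p-\frac12)$ for $1\le p<2$.

Our main result, Theorem 5.2, assumes only that the rank is at most $\kappa$. It gives all the above Triebel–Lizorkin bounds, and their Besov–Lipschitz counterparts, at the order
$$m_\kappa(p)=-b\Big|\frac1p-\frac12\Big|-\frac d{\max\{p,2\}}. \tag{1.3}$$
No constancy of the rank, factorization or analyticity is needed. This is already new on $L^p$ for amplitudes of type $(1,0)$, and Theorem 7.1 gives the statement on manifolds. For example, the phase $x\cdot\xi+\xi_5P(\xi_1/\xi_5,\dots,\xi_4/\xi_5)$, near the positive $\xi_5$-axis in $\mathbb R^5$, admits the order $-3|\frac1p-\frac12|$. The general theorem of [SSS] gives $-4|\frac1p-\frac12|$. We neither use nor decide Ruzhansky's geometric conjecture.

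If $\kappa=n-1$, or if the rank is uniformly constant, we reach
$$m_\kappa^*(p)=m_\kappa(p)+d^*\min\Big\{\frac12,\Big(\frac1p-\frac12\Big)_+\Big\}. \tag{1.4}$$
For $\delta<1$ this extends the orders of Shen–Zhu and Zhu–Li to every rank and to both scales of spaces. Theorem 6.1 shows that (1.4) cannot be exceeded. Hence (1.3) is optimal whenever $p\ge2$ or $\delta\le\rho^*$. One case stays undecided: for variable rank with $\kappa\le n-2$, $p<2$ and $\delta>\rho^*$, we only place the optimal order between (1.3) and (1.4). We do not treat $\delta=1$.

The main new tool is Theorem 3.2. For any smooth $\phi$ with Hessian of rank at most $\kappa$, it provides a partition of unity by $O(S^{\kappa/2})$ ellipsoids on which $S\phi$ is affine up to a bounded error. For a polynomial, the points where the fibration degenerates lie on a family of planes of dimension at most $\kappa-1$. They can therefore be covered with a power saving. That saving pays for an iteration which reaches all smooth functions with no loss in $S$. Iterated rescaling and polynomial approximation are familiar from decoupling [PS, LY], where an $\varepsilon$-loss is allowed.

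Section 2 collects definitions and quoted results. Section 3 constructs the partition, and Section 4 uses it to estimate one dyadic piece of the operator. The pieces are summed in Section 5. Section 6 contains the counterexamples, and Section 7 the application to manifolds.

## 2. Preliminaries

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters and on the bounds assumed for the phase and amplitude. We put $\langle x\rangle=(1+|x|^2)^{1/2}$. The $\kappa$-th largest singular value of a matrix $M$ is $\sigma_\kappa(M)$. The family of half-open dyadic cubes of side $2^{-k}$ is $\mathcal D_k$, and $\mathbb E_k$ denotes averaging over these cubes.

### 2.1. Function spaces

Fix $\psi_0\in C_c^\infty(B(0,2))$ with $0\le\psi_0\le1$ and $\psi_0=1$ on $B(0,1)$. Put $\psi=\psi_0-\psi_0(2\,\cdot)$, $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$, and $\Psi_j=\sum_{k\ge0,\,|k-j|\le3}\psi_k$. Then
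$$\|f\|_{F^s_{p,q}}=\|2^{js}\psi_j(D)f\|_{L^p(\ell^q)},\qquad \|f\|_{B^s_{p,q}}=\|2^{js}\psi_j(D)f\|_{\ell^q(L^p)}.$$
The spaces increase with $q$, and $F^0_{p,2}=L^p$ for $1<p<\infty$. We use the following standard facts, valid for $s\in\mathbb R$, $0<p<\infty$ and $0<q\le\infty$; see [T1, T2, RS].

- **(F1)** If $\operatorname{supp}\widehat h_j\subset\operatorname{supp}\Psi_j$, then $\|\sum h_j\|_{F^s_{p,q}}\lesssim\|2^{js}h_j\|_{L^p(\ell^q)}$.
- **(F2)** (Peetre.) Let $f_j=2^{js}\Psi_j(D)f$, and let $f_j^*(x)=\sup_Q|f_j|$ for $x\in Q\in\mathcal D_j$. Then $\|f_j^*\|_{L^p(\ell^q)}\lesssim\|f\|_{F^s_{p,q}}$.
- **(F3)** Composition with a diffeomorphism of $\mathbb R^n$ is bounded on $F^s_{p,q}$ if the diffeomorphism and its inverse have bounded derivatives of every positive order.
- **(F4)** (Fefferman–Stein.) Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Then $\mathcal M_rg=(\mathcal M|g|^r)^{1/r}$ is bounded on $L^p(\ell^q)$ for $0<r<\min\{p,q\}$.

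The first three also hold for $B^s_{p,q}$ and $\ell^q(L^p)$, including $p=\infty$. The next inequality is classical in martingale theory [G].

**Lemma 2.1.** *Let $1<r<\infty$, and let $0\le w_j\in L^r$, $j\ge1$, be constant on the cubes of $\mathcal D_j$. Then*
$$\Big\|\sum_jw_j\Big\|_r\le r\Big\|\sup_{k\ge1}\sum_{j\ge k}\mathbb E_kw_j\Big\|_r .$$

*Proof.* We may assume that $W=\sum w_j$ has finitely many terms. With $W_k=\sum_{j\le k}w_j$,
$$W^r\le r\sum_jw_jW_j^{r-1}=r\sum_k(W_k^{r-1}-W_{k-1}^{r-1})\sum_{j\ge k}w_j .$$
After integration, $w_j$ may be replaced by $\mathbb E_kw_j$ in the last sum. Hölder's inequality finishes the proof. ∎

### 2.2. Amplitudes, phases and rank

**Definition 2.2.** A smooth function $a$ is in $S^m_{\rho,\delta}$ if $|\partial_\xi^\alpha\partial_x^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}$ for all $\alpha,\beta$. A real function $\varphi$, smooth for $\xi\ne0$ and positively homogeneous of degree one in $\xi$, is in $\Phi^2$ if $|\partial_\xi^\alpha\partial_x^\beta\varphi|\le C_{\alpha\beta}|\xi|^{1-|\alpha|}$ whenever $|\alpha|+|\beta|\ge2$. It is *strongly non-degenerate* (SND) if $\inf|\det\varphi_{x\xi}|>0$.

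**Definition 2.3.** The operator $T_a^\varphi$ has *rank at most $\kappa$* if there is an open cone $\Gamma\subset\mathbb R^n\setminus0$ such that

- $\operatorname{rank}\varphi_{\xi\xi}\le\kappa$ on $\mathbb R^n\times\Gamma$, and
- the directions $\xi/|\xi|$, for $(x,\xi)\in\operatorname{supp}a$ with $|\xi|\ge1$, lie in a compact subset of $\Gamma$.

We say that *condition* (U) holds if, in addition, either $\kappa=n-1$ or $\inf_{\mathbb R^n\times\Gamma}|\xi|\,\sigma_\kappa(\varphi_{\xi\xi})>0$.

The choice $\Gamma=\mathbb R^n\setminus0$ covers all phases of rank $\kappa$ as defined in [IMS]. We always impose the rank bound on an open cone, not merely on $\operatorname{supp}a$. For $\kappa=n-1$ it follows from homogeneity.

### 2.3. $L^2$ and low-frequency estimates

**Theorem 2.4** ([DS, Theorem 2.7]). *If $\varphi\in\Phi^2$ is SND and $a\in S^{-d/2}_{\rho,\delta}$, then $T_a^\varphi$ is bounded on $L^2$. The bound is uniform for $a$ in a bounded subset of this class.*

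**Theorem 2.5** ([IRS, Propositions 5.7 and 6.4]). *If $\varphi\in\Phi^2$ is SND and $a\in S^m_{\rho,\delta}$, then $T^\varphi_{a\psi_0}:F^{s}_{p,q_1}\to F^{s}_{p,q_2}$ for $\frac n{n+1}<p<\infty$ and all $s,q_1,q_2$. The same holds in the Besov–Lipschitz scale for $\frac n{n+1}<p\le\infty$.*

### 2.4. Normalisation of the phase

Let $\frac12\le|\xi_0|\le2$. An SND phase $\varphi\in\Phi^2$ is *normalised at $\xi_0$* if $\nabla_\xi\varphi(x,\xi_0)=x$ for all $x$.

As in [CIS], a change of variables achieves this. By Hadamard's theorem, $F=\nabla_\xi\varphi(\cdot,\xi_0)$ is a diffeomorphism of the kind in (F3). Euler's identity gives $\nabla_x\varphi=\varphi_{x\xi}\xi=O(|\xi|)$. Hence $\varphi(F^{-1}(x),\xi)$ is an SND phase in $\Phi^2$, with bounds uniform in $\xi_0$, and it is normalised. The substitution preserves the amplitude classes, the rank and (U).

For a normalised phase, $\varphi_0=\varphi-x\cdot\xi$ and $\nabla_\xi\varphi_0$ vanish at $\xi=\xi_0$. So all derivatives of $\varphi_0$ are bounded on $\mathbb R^n\times B(\xi_0,\frac14)$. For some small $c_0>0$ independent of $\xi_0$,
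$$\varphi_{xx}(x,\xi_0)=0,\qquad\varphi_{x\xi}(x,\xi_0)=I,\qquad\|\varphi_{x\xi}-I\|\le\tfrac12\ \text{ on }\mathbb R^n\times B(\xi_0,c_0). \tag{2.1}$$

### 2.5. Semialgebraic sets

We need three facts about a non-empty semialgebraic set $A$.

- **(S1)** If all non-empty fibres of a semialgebraic map on $A$ have dimension $l$, its image has dimension $\dim A-l$ [vdD, Chapter 4, §1].
- **(S2)** $\overline A$ is semialgebraic, $\dim\overline A=\dim A$, and $\dim(\overline A\setminus A)<\dim A$ [BCR, §2.8].
- **(S3)** If $A$ is bounded and $0<w<1$, then $A$ contains a $w$-net of at most $C_Aw^{-\dim A}$ points [YC, Chapter 5].

## 3. Decomposition of phases of variable rank

Fix an integer $L\ge2$ and put $N=4n(L+2)$. Let $\mathbb B$ be the closed unit ball.

A *cutoff* is a function $\zeta^{2L}$ with $\zeta$ smooth and $0\le\zeta\le1$; we call $\zeta$ its root. Every smooth partition of unity $\{\zeta_i\}$ yields one consisting of cutoffs with the same supports, namely $\zeta_i^{2L}/\sum_k\zeta_k^{2L}$.

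A *cell* is an affine bijection $\theta(z)=c_\theta+A_\theta z$ of $\mathbb R^n$. For a function $\phi$ and $S>0$ put
$$\phi_\theta(z)=\phi(\theta(z))-\phi(c_\theta)-\nabla\phi(c_\theta)\cdot A_\theta z,$$
$$\omega(\theta,S)=\max\big\{1,\ S^{-1/2}\|A_\theta^{-1}\|,\ S^{-\kappa/2}|\det A_\theta|^{-1}\big\}.$$
Passing to $\phi_\theta$ preserves the rank of the Hessian, and
$$(\phi_\theta)_{\theta'}=\phi_{\theta\circ\theta'},\qquad\omega(\theta\circ\theta',SS')\le\omega(\theta,S)\,\omega(\theta',S'). \tag{3.1}$$

**Definition 3.1.** Let $\phi\in C^\infty(2\mathbb B)$ be real, $G\subset\mathbb B$ and $S\ge1$. An *$S$-flat partition on $G$ with constant $C$* is a finite indexed family of cells $\theta$ and cutoffs $\chi_\theta=\zeta_\theta^{2L}$ such that

- (a) $\operatorname{supp}\chi_\theta\subset\theta(\mathbb B)\subset2\mathbb B$, and $\sum\chi_\theta\le1$ with equality on $G$;
- (b) $\|\zeta_\theta\circ\theta\|_{C^L}+S\|\phi_\theta\|_{C^L(\mathbb B)}\le C$;
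- (c) $\sum_\theta\omega(\theta,S)^L\le CS^{\kappa/2}$.

It is *thin* if every $A_\theta$ has at least $\kappa$ singular values not exceeding $CS^{-1/2}$.

By (c) there are at most $CS^{\kappa/2}$ cells. Their overlap need not be bounded. As a substitute we use the following consequence of (b):
$$|\partial^\alpha(\chi_\theta\circ\theta)|\lesssim(\chi_\theta\circ\theta)^{1/2},\qquad|\alpha|\le L. \tag{3.2}$$

**Theorem 3.2.** *Let $\phi\in C^\infty(2\mathbb B)$ be real and $K\ge1$. Suppose that $\operatorname{rank}\phi''\le\kappa$ and that $|\partial^\alpha\phi|\le K$ for $2\le|\alpha|\le N$. Then for every $S\ge1$ there is an $S$-flat partition on $\mathbb B$, with a constant depending only on $n,L,K$.*

The proof rests on three lemmas. The first is essentially the decomposition of [SSS].

**Lemma 3.3.** *Let $\phi$ be as in Theorem 3.2, and suppose one of the following.*

1. *$G=\{\xi\in\mathbb B:\sigma_\kappa(\phi''(\xi))\ge\gamma\}$ for some $\gamma>0$.*
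2. *$G=\mathbb B$, $\kappa=n-1$, and $\nabla\phi$ is constant along the rays from a point $\xi_*$ with $|\xi_*|\ge3$.*

*Then for every $S\ge1$ there is a thin $S$-flat partition on $G$. Its constant depends only on $n,L,K$ and, in the first case, $\gamma$.*

*Proof.* It suffices to construct a partition summing to one on a ball of fixed radius about any given $\xi_1\in G$. These are then patched with a partition of unity at that fixed scale.

**Step 1 – Affine fibres.** We find orthonormal coordinates $(u,v)\in\mathbb R^\kappa\times\mathbb R^{n-\kappa}$ centred at $\xi_1$, a constant $c\gtrsim1$, and a diffeomorphism
$$(y,v)\mapsto(u(y,v),v)$$
of $\{|y|,|v|<4c\}$ onto an open set $\mathcal O\subset B(\xi_1,\frac12)$. It fixes the origin and is bounded in $C^{N-1}$ together with its inverse. Moreover, $u$ is affine in $v$ and $\nabla\phi(u(y,v),v)$ is independent of $v$.

In case 2, let the $v$-axis point away from $\xi_*$ and take $u=(1+v/|\xi_1-\xi_*|)\,y$.

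In case 1, arrange that $\ker\phi''(\xi_1)=\{u=0\}$, and subtract a linear function so that $\nabla\phi(\xi_1)=0$. Solve $y=\nabla_u\phi(u,v)$ by the inverse function theorem. The function $\phi^*(y,v)=\phi(u(y,v),v)-y\cdot u(y,v)$ satisfies
$$\nabla_y\phi^*=-u,\qquad\nabla_v\phi^*=\nabla_v\phi,\qquad\phi^*_{vv}=\phi_{vv}-\phi_{vu}\phi_{uu}^{-1}\phi_{uv}.$$
The last matrix vanishes because $\operatorname{rank}\phi''\le\kappa$. So $\phi^*$ is affine in $v$, which gives both required properties.

**Step 2 – The cells.** Let $\{\beta(\cdot-\nu)\}_{\nu\in\mathbb Z^\kappa}$ be a partition of unity by compactly supported cutoffs. Let $\beta_0$ be a cutoff equal to one for $|v|\le c/2$ and supported in $|v|\le c$. Put $w=c'S^{-1/2}$. For $|w\nu|\le c$ define
$$\chi_\nu=\beta(y/w-\nu)\beta_0(v)\ \text{ on }\mathcal O,\qquad\theta_\nu(z',z'')=\big(u(w\nu,2cz'')+C'wz',\ 2cz''\big),$$
and extend $\chi_\nu$ by zero. The map $\theta_\nu$ is affine. If $C'$ is chosen large and then $c'$ small, we have $\operatorname{supp}\chi_\nu\subset\theta_\nu(\mathbb B)\subset\mathcal O$, and $\sum\chi_\nu=1$ where $|y|,|v|\le c/2$.

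Both $y\circ\theta_\nu-w\nu$ and $\phi_{\theta_\nu}$ are functions of $(wz',z'')$ with bounded derivatives up to order $N-1$. On $z'=0$ the first vanishes, and the second vanishes together with its gradient. By Taylor's formula they are $O(w)$ and $O(w^2)$ in $C^L(\mathbb B)$, which gives (b).

There are $O(S^{\kappa/2})$ cells. Each has $\kappa$ singular values comparable to $w$, and the others are comparable to one. This gives (c) and thinness. ∎

The next lemma contains the power saving. Its first step is classical; compare [HN] and [R1].

**Lemma 3.4.** *Let $P$ be a real polynomial with $\operatorname{rank}P''\le\kappa$, and let $Z=\{\xi\in\mathbb B:\operatorname{rank}P''(\xi)<\kappa\}$. For $0<w<1$, the set $Z$ is covered by the $w$-neighbourhoods of at most $C_Pw^{1-\kappa}$ affine planes of codimension at most $\kappa$, on each of which $\nabla P$ is constant.*

*Proof.* Let $k\le\kappa$ be the maximal rank of $P''$. It is attained on a dense open semialgebraic set $U\subset\mathbb R^n$. For $\xi\in U$, let $\Pi(\xi)$ be the orthogonal projection onto $\ker P''(\xi)$. It is a smooth semialgebraic function of $\xi$. Put $V(\xi)=\xi+\ker P''(\xi)$.

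**Step 1 – The planes $V(\xi)$ stay in $U$.** Near a point of $U$, the map $\nabla P$ is a submersion onto a $k$-dimensional manifold $\Sigma$. Since $P''$ is symmetric, the fibre over $y\in\Sigma$ has the tangent space $(T_y\Sigma)^\perp$ at each of its points. So the fibre through $\xi$ is locally an open part of $V(\xi)$. As $P$ is a polynomial,
$$\nabla P(\xi+\Pi(\xi)v)=\nabla P(\xi)\qquad\text{for all }\xi\in U,\ v\in\mathbb R^n.$$
Differentiating in $\xi$ shows that $P''(\xi)$ is the product of $P''(\xi+\Pi(\xi)v)$ with another matrix. Hence $V(\xi)\subset U$. It follows that $V(\xi')=V(\xi)$ for every $\xi'\in V(\xi)$.

**Step 2 – Limits of planes.** Represent $V(\xi)$ by the pair $(\Pi,\eta)=(\Pi(\xi),\xi-\Pi(\xi)\xi)$, so that the plane is $\eta+\operatorname{ran}\Pi$. Let $\mathcal V$ be the set of these pairs. By Step 1 and (S1), $\dim\mathcal V=k$.

By continuity, $\nabla P$ is constant on every plane in $\overline{\mathcal V}$. By density of $U$ and compactness, every point of $\mathbb B$ lies on such a plane with $|\eta|\le1$.

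Put $\mathcal W=\overline{\mathcal V}$ if $k<\kappa$, and $\mathcal W=\overline{\mathcal V}\setminus\mathcal V$ if $k=\kappa$. In the second case the planes in $\mathcal V$ miss $Z$, by Step 1. So in both cases the planes in $\mathcal W\cap\{|\eta|\le1\}$ cover $Z$, and $\dim\mathcal W\le\kappa-1$ by (S2).

Choose a $w/2$-net in this bounded set by (S3). Suppose $\xi=\eta+\Pi\xi\in\mathbb B$, and let $(\Pi',\eta')$ be a net point within $w/2$ of $(\Pi,\eta)$. Then $|\xi-(\eta'+\Pi'\xi)|\le w$, so the planes of the net have the required property. ∎

For $0\le\tau\le1$, let $\mathcal F_\tau$ be the set of real $\phi\in C^\infty(2\mathbb B)$ with $\phi(0)=0$, $\nabla\phi(0)=0$, $\operatorname{rank}\phi''\le\kappa$, and
$$|\partial^\alpha\phi|\le1\quad(2\le|\alpha|<N),\qquad|\partial^\alpha\phi|\le\tau\quad(|\alpha|=N).$$

A *pattern* consists of a number $\mu\ge2$, cells $\theta_1,\dots,\theta_I$ with $I\ge0$, and a partition of unity $\beta_0,\dots,\beta_I$ on $\mathbb R^n$ by cutoffs. We require, for $i\ge1$,
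$$\operatorname{supp}\beta_i\subset\theta_i(\mathbb B),\qquad\theta_i(2\mathbb B)\subset2\mathbb B,\qquad\|A_{\theta_i}\|\le\tfrac12,$$
and also
$$\sum_{i\ge1}\mu^{-\kappa/2}\omega(\theta_i,\mu)^L\le\tfrac12. \tag{3.3}$$

**Lemma 3.5.** *There are $\tau,\gamma>0$ and a finite list of patterns, depending only on $n,\kappa,L$, such that for each $\phi\in\mathcal F_\tau$ some pattern in the list satisfies*
$$\mu\phi_{\theta_i}\in\mathcal F_\tau\quad(i\ge1),\qquad\sigma_\kappa(\phi'')\ge\gamma\ \text{ on }\mathbb B\cap\operatorname{supp}\beta_0. \tag{3.4}$$

*Proof.* The class $\mathcal F_0$ is a compact set of polynomials of degree less than $N$.

**Step 1 – A pattern for each $P\in\mathcal F_0$.** For a small $r>0$ depending on $P$, put
$$w=r^{N/2},\qquad\mu=rw^{-2}=r^{1-N}.$$
Apply Lemma 3.4 with $w/4$. For each resulting plane $V$, let $\Pi$ be the orthogonal projection onto its direction, and choose an $r/4$-net of $O(r^{-n})$ points $c$ in $V\cap\frac54\mathbb B$. Form the cells
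$$\theta(z)=c+r\Pi z+w(I-\Pi)z .$$
There are at most $C_Pw^{1-\kappa}r^{-n}$ of them, and the sets $\theta(\frac12\mathbb B)$ cover the compact set $Z$. Choose the partition of unity with $\operatorname{supp}\beta_i\subset\theta_i(\mathbb B)$ for $i\ge1$ and $\operatorname{supp}\beta_0\cap Z=\emptyset$.

We have $\|A_\theta^{-1}\|\le w^{-1}$ and $|\det A_\theta|\ge w^\kappa r^{n-\kappa}$, so $\omega(\theta,\mu)\le r^{-n}$. The sum in (3.3) is therefore at most
$$C_Pw^{1-\kappa}r^{-n}\cdot r^{-\kappa/2}w^\kappa\cdot r^{-nL}\le C_P\,r^{n(L+2)}.$$
So we have a pattern when $r$ is small.

**Step 2 – Stability.** The polynomial $P(\xi)-P(c)-\nabla P(c)\cdot(\xi-c)$ vanishes with its gradient on $V$. Hence $\|P_\theta\|_{C^N(2\mathbb B)}\le Cw^2$, and for small $r$,
$$\|\mu P_\theta\|_{C^N(2\mathbb B)}\le Cr\le\tfrac12 .$$
For any $\tau$ and any $\phi\in\mathcal F_\tau$, the derivatives of $\mu\phi_\theta$ of order $N$ are at most $C\mu r^N\tau=Cr\tau\le\tau$. Fix $r$ so that all of this holds.

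On the compact set $\mathbb B\cap\operatorname{supp}\beta_0$ we have $\sigma_\kappa(P'')\ge2\gamma_P$ for some $\gamma_P>0$. Consequently there is $\varepsilon_P>0$, independent of $\tau$, such that (3.4) holds with $\gamma=\gamma_P$ whenever $\phi\in\mathcal F_\tau$ and $\|\phi-P\|_{C^N(2\mathbb B)}<\varepsilon_P$.

**Step 3 – Compactness.** Finitely many of these open $C^N$-balls cover $\mathcal F_0$. Their union contains $\mathcal F_\tau$ for some $\tau>0$. Otherwise there are $\phi_k\in\mathcal F_{1/k}$ outside the union. Each $\phi_k$ differs from its Taylor polynomial of degree $N-1$ by $O(1/k)$ in $C^N$. So a subsequence converges in $C^N$. The rank condition is closed, so the limit lies in $\mathcal F_0$, a contradiction. Take $\gamma$ to be the least of the finitely many $\gamma_P$. ∎

*Proof of Theorem 3.2.*

**Step 1 – A tree of cells.** Each node of the tree carries a cell $\theta$ with $\theta(2\mathbb B)\subset2\mathbb B$, a cutoff $\chi_\theta$ supported in $\theta(\mathbb B)$, and a level $\mu_\theta$ with $\mu_\theta\phi_\theta\in\mathcal F_\tau$.

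Generation zero consists of a fixed finite set of cells $z\mapsto c+z/2$, $c\in\mathbb B$, with level $\tau/K$. Their cutoffs have sum at most one, and equal to one on $\mathbb B$.

If a node has $\mu_\theta>S$, we put $(\theta,\chi_\theta)$ in the partition and stop there. If $\mu_\theta\le S$, we choose a pattern for $\mu_\theta\phi_\theta$ by Lemma 3.5 and split $\chi_\theta=\sum_i\chi_\theta\cdot(\beta_i\circ\theta^{-1})$.

- Each term with $i\ge1$ becomes a child, with cell $\theta\circ\theta_i$ and level $\mu_\theta\mu$.
- For $i=0$, apply case 1 of Lemma 3.3 to $\mu_\theta\phi_\theta$ with the parameter $S/\mu_\theta$. For each resulting pair $(\theta',\chi_{\theta'})$, put the cell $\theta\circ\theta'$ and the cutoff $\chi_\theta\cdot((\beta_0\chi_{\theta'})\circ\theta^{-1})$ in the partition.

Levels at least double, so the process ends. By (3.4), each splitting preserves the sum of the cutoffs. This proves (a).

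**Step 2 – Proof of (b).** The bound for the phase follows from (3.1) and the construction.

For a node of generation $g$, the root of $\chi_\theta\circ\theta$ is a product $F_0\cdots F_g$. Here $F_h$ is a function from a fixed finite list, with values in $[0,1]$, composed with an affine map whose linear part has norm at most $2^{-h}$. Thus $|\partial^\alpha F_h|\le(C2^{-h})^{|\alpha|}$ for $0\le|\alpha|\le L$. Leibniz's rule gives
$$|\partial^\alpha(F_0\cdots F_g)|\le\Big(\sum_hC2^{-h}\Big)^{|\alpha|}\le(2C)^{|\alpha|},$$
independently of $g$. For the cells $\theta\circ\theta'$ there are two further factors with bounded derivatives, and $\|A_{\theta'}\|\le2$. This proves (b).

**Step 3 – Proof of (c).** Give a node the weight $W(\theta)=\mu_\theta^{-\kappa/2}\omega(\theta,\mu_\theta)^L$. By (3.1) and (3.3), its children have total weight at most $W(\theta)/2$. So the whole tree has weight $O(1)$.

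A stopped node has $S<\mu_\theta\lesssim S$, because the list of patterns is finite. It contributes $O(S^{\kappa/2}W(\theta))$ to the sum in (c). At any other node, the cells $\theta\circ\theta'$ contribute at most
$$\omega(\theta,\mu_\theta)^L\sum_{\theta'}\omega(\theta',S/\mu_\theta)^L\lesssim S^{\kappa/2}W(\theta).$$
Summing over the nodes proves (c). ∎

## 4. Estimates for the dyadic pieces

In this section $\varphi$ is normalised at $\xi_0$, and $\operatorname{rank}\varphi_{\xi\xi}\le\kappa$ on $\mathbb R^n\times B(\xi_0,c_0)$. A small constant $c<c_0$, depending only on $c_0$ and the bounds for $\varphi$, is fixed in the proof of Proposition 4.2.

For $\lambda\ge1$ we write $a\in\mathcal A_\lambda$ if $a$ is supported where $|\xi/\lambda-\xi_0|\le c$ and
$$|\partial_\xi^\alpha\partial_x^\beta a|\lesssim\lambda^{-\rho|\alpha|+\delta|\beta|}\qquad\text{for all }\alpha,\beta.$$
Put $W_ag(x)=\int e^{i\varphi(x,\xi)}a(x,\xi)g(\xi)\,d\xi$. The third part of the next lemma generalises an estimate for sectors in [ZL, §3].

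**Lemma 4.1.** *Let $a\in\mathcal A_\lambda$.*

1. *$\|W_ag\|_2\lesssim\lambda^{d/2}\|g\|_2$.*
2. *$\|W_ag\|_{L^2(Q)}\lesssim\|g\|_2$ for every cube $Q$ of side at most $\lambda^{-\delta}$.*
3. *Let $\delta>\rho$. Suppose $g$ is supported in a union of cubes from a grid of side $\lambda^\rho$, and every ball of radius $\lambda^\delta$ meets at most $M$ of these cubes. Then $\|W_ag\|_2\lesssim M^{1/2}\|g\|_2$.*

*Proof.* Part 1 follows from Theorem 2.4.

For part 2, let $\beta_Q$ be a bump function at scale $\lambda^{-\delta}$, equal to one on $Q$. The kernel of $(\beta_QW_a)^*(\beta_QW_a)$ is an integral in $x$ with phase $\varphi(x,\xi')-\varphi(x,\xi)$. By (2.1), the gradient of this phase is comparable to $|\xi-\xi'|$. Its higher derivatives are $O(|\xi-\xi'|)$. Integration by parts bounds the kernel by $C\lambda^{-n\delta}\langle\lambda^{-\delta}(\xi-\xi')\rangle^{-n-1}$, and Schur's test applies.

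For part 3, discard the cubes on which $a$ vanishes. Split the rest into $O(M)$ families, in each of which the centres $\xi_\nu$ are $10n\lambda^\delta$-separated. By Cauchy–Schwarz it suffices to prove the bound $O(\|g\|_2)$ for one family.

Multiply $a$ by a bump function on the doubled cube and expand in a Fourier series. On the cube centred at $\xi_\nu$ this gives
$$a(x,\xi)=\sum_{k\in\mathbb Z^n}a_{\nu,k}(x)e^{i\pi k\cdot\xi/\lambda^\rho},\qquad|\partial^\beta a_{\nu,k}|\lesssim\langle k\rangle^{-n-1}\lambda^{\delta|\beta|}.$$
The amplitude $a_k=\sum_\nu a_{\nu,k}(x)\psi_0((\xi-\xi_\nu)/(n\lambda^\delta))$ is $O(\langle k\rangle^{-n-1})$ in $S^0_{\delta,\delta}$. Since $W_ag=\sum_kW_{a_k}(e^{i\pi k\cdot\xi/\lambda^\rho}g)$, Theorem 2.4 for the type $(\delta,\delta)$ finishes the proof. ∎

**Proposition 4.2.** *Let $0<p\le1$, $t=\frac1p-\frac12$, $J=\lfloor nt\rfloor+1$ and $L=n+4J$. Let $a\in\mathcal A_\lambda$, $1\le R\le\lambda^\rho$ and $y\in\mathbb R^n$. For smooth $g$,*
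$$\|W_a(e^{-iy\cdot\xi}g)\|_p\lesssim\mathcal B\,R^{-(n-\kappa)t}\sum_{|\alpha|\le L}R^{|\alpha|}\|\partial^\alpha g\|_2, \tag{4.1}$$
*where $\mathcal B=\lambda^{d/2}$. One may take $\mathcal B=\lambda^{(d-d^*)/2}$ if (U) holds and $R=\lambda^\rho$. One may take $\mathcal B=1$ if $a$ and $\varphi-x\cdot\xi$ are independent of $x$.*

*Proof.*

**Step 1 – A generating function.** For $\xi\in B(\xi_0,c_0)$, define $X$ and $\eta$ by
$$\nabla_\xi\varphi(X,\xi)=y,\qquad\eta=\nabla_x\varphi(X,\xi).$$
Their derivatives of positive order are bounded uniformly in $y$. By (2.1), $\eta(\xi_0)=\xi_0$ and $\eta'(\xi_0)=I$. So there is an inverse $\xi(\eta)$, with bounded derivatives, on the closed ball of some radius $2c_1\le\frac13$ about $\xi_0$. Choose $c$ so small that $\xi(B(\xi_0,c_1))\supset B(\xi_0,2c)$. From now on $X$ is regarded as a function of $\eta$.

Euler's identity gives $\varphi(X,\xi)=y\cdot\xi$. Differentiating it yields $\eta\cdot dX=0$. Therefore $H(\eta)=X\cdot\eta$ satisfies
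$$\nabla H=X,\qquad H''=-\varphi_{\xi x}^{-1}\varphi_{\xi\xi}\,\xi'(\eta),\qquad H''\eta=0. \tag{4.2}$$
In particular $\operatorname{rank}H''\le\kappa$.

Let $\Phi(x,\eta)=\varphi(x,\xi(\eta))-y\cdot\xi(\eta)$. Taylor's formula at $x=X$ gives
$$\Phi=x\cdot\eta-H(\eta)+E(x,\eta)[x-X,x-X],$$
where the symmetric matrix $E$ is bounded with all its derivatives. Also $\nabla_\eta\Phi=\xi'(\eta)^T(\nabla_\xi\varphi(x,\xi)-\nabla_\xi\varphi(X,\xi))$. By (2.1) we obtain, for all $x\in\mathbb R^n$,
$$x-X=E_0(x,\eta)\nabla_\eta\Phi, \tag{4.3}$$
$$x-X=\nabla_\eta\Phi+2H''E\,(x-X)-(\nabla_\eta E)[x-X,x-X], \tag{4.4}$$
where $E_0$ is also bounded with all its derivatives.

**Step 2 – The partition.** Put $S=\min\{R^2,\lambda\}$, so that $R\le S$. For $R=\lambda^\rho$, the number $S^{-1/2}$ is the angular width used in [ZL].

Apply Theorem 3.2 to $H(\xi_0+c_1\,\cdot)$ and scale back. This gives cells $\theta$ and cutoffs $\chi_\theta$ in the variable $\eta$, with $\sum\chi_\theta=1$ on $B(\xi_0,c_1)$. Under (U) we use Lemma 3.3 instead, as (4.2) permits, and obtain a thin partition.

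Fix a cell, and write $A=A_\theta$, $\omega=\omega(\theta,S)$ and $x_\theta=X(c_\theta)$. After composing $\theta$ with an orthogonal map, $A$ is symmetric with eigenvalues $0<s_i\le1$. Let $\Lambda$ be the symmetric matrix with the same eigenvectors and with eigenvalues $\min\{R,Ss_i\}$. Then
$$\|\Lambda\|\le R,\qquad\|\Lambda A^{-1}\|\le S,\qquad S^{1/2}\|\Lambda^{-1}\|\le\omega. \tag{4.5}$$
Moreover,
$$\det\Lambda^{-1}=R^{-n}\prod_{s_i<R/S}\frac R{Ss_i}\le\omega^nR^{\kappa-n}S^{-\kappa/2}. \tag{4.6}$$
Indeed, each factor is at most $\omega RS^{-1/2}$, a number which is at least one. This proves (4.6) if there are at most $\kappa$ factors. If there are more, the product is at most $(R/S)^\kappa/\det A\le\omega R^\kappa S^{-\kappa/2}$.

**Step 3 – A weighted $L^2$ estimate.** Let $u_\theta$ be obtained from $W_a(e^{-iy\cdot\xi}g)$ by inserting $\chi_\theta(\eta(\xi/\lambda))$ in the integral. Put
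$$G_\theta(\xi)=\chi_\theta(\eta(\xi/\lambda))^{1/2}\sum_{|\alpha|\le L}R^{|\alpha|}|\partial^\alpha g(\xi)|,$$
extended by zero outside the coordinate patch. We claim that
$$\|\langle\Lambda(x-x_\theta)\rangle^Ju_\theta\|_2\lesssim\omega^{2J}\mathcal B\,\|G_\theta\|_2. \tag{4.7}$$

Let $\partial_\Lambda=\lambda^{-1}\Lambda\nabla_\eta$. For $0\le k\le2J$, let $\mathcal U_k$ consist of the sums of $O(1)$ integrals
$$\lambda^n\int e^{i\lambda\Phi(x,\eta)}\,\tilde a(x,\lambda\xi(\eta))\,h(\eta)\,d\eta,$$
where $\tilde a\in\mathcal A_\lambda$ and $|\partial_\Lambda^\alpha h(\eta)|\lesssim G_\theta(\lambda\xi(\eta))$ for $|\alpha|\le k$.

In the variable $z=\theta^{-1}(\eta)$ we have $\partial_\Lambda=\lambda^{-1}\Lambda A^{-1}\nabla_z$, and this matrix has norm at most one. Together with (3.2) and $\|\Lambda\|\le R$, this shows that $u_\theta\in\mathcal U_{2J}$.

We now record the effect of multiplying the integrand by three kinds of factors.

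(i) A function of $(x,\eta)$ that is bounded with all its derivatives is absorbed in $\tilde a$. So it preserves $\mathcal U_k$.

(ii) The entries of $\Lambda(X-x_\theta)$, $\omega^{-1}S^{1/2}(X-x_\theta)$ and $\omega^{-1}S^{-1/2}\Lambda H''$ are absorbed in $h$, and so preserve $\mathcal U_k$. This follows from Definition 3.1(b), the inequality $k\le L-2$, and the identities
$$\Lambda(X-x_\theta)=(S^{-1}\Lambda A^{-1})\,S\nabla H_\theta,\qquad S^{1/2}(X-x_\theta)=(S^{-1/2}A^{-1})\,S\nabla H_\theta,$$
$$S^{-1/2}\Lambda H''=(S^{-1}\Lambda A^{-1})\,(SH_\theta'')\,(S^{-1/2}A^{-1}).$$

(iii) An entry of $Y=\Lambda\nabla_\eta\Phi$ maps $\mathcal U_k$ to $\mathcal U_{k-1}$. Indeed, $Ye^{i\lambda\Phi}=-i\partial_\Lambda e^{i\lambda\Phi}$, and we integrate by parts. Since $\|\Lambda\|\le\lambda^\rho$, a derivative falling on $\tilde a$ produces another member of $\mathcal A_\lambda$.

The vector $Z=S^{1/2}(x-x_\theta)$ depends only on $x$. By (4.3),
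$$Z=S^{1/2}(X-x_\theta)+E_0\,(S^{1/2}\Lambda^{-1})\,Y .$$
So multiplication by an entry of $\omega^{-1}Z$ maps $\mathcal U_k$ to $\mathcal U_{k-1}$. Next, with $Z'=Z-S^{1/2}(X-x_\theta)$, formula (4.4) gives
$$\Lambda(x-x_\theta)=\Lambda(X-x_\theta)+Y+2(S^{-1/2}\Lambda H'')EZ'-S^{-1}\Lambda(\nabla_\eta E)[Z',Z'].$$
Expand $Z'$. In each term, first absorb the factors of types (i) and (ii), and then multiply by the entries of $Z$, of which there are at most two. Since $\|S^{-1}\Lambda\|\le1$, multiplication by an entry of $\omega^{-2}\Lambda(x-x_\theta)$ maps $\mathcal U_k$ to $\mathcal U_{k-2}$.

Applying this at most $J$ times reduces (4.7) to an $L^2$ bound on $\mathcal U_0$. Each integral in $\mathcal U_0$ equals $W_{\tilde a}\tilde g$ with $|\tilde g|\lesssim G_\theta$. Lemma 4.1(1) gives (4.7) with $\mathcal B=\lambda^{d/2}$.

If $a$ and $\varphi-x\cdot\xi$ are independent of $x$, then $E=0$ and $E_0=I$. Every $\tilde a$ that occurs is then independent of $x$, and Plancherel's theorem gives $\mathcal B=1$.

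Finally, suppose that (U) holds, $R=\lambda^\rho$ and $d^*>0$. Then $\lambda S^{-1/2}\le\lambda^{\rho^*}$. By thinness, $\operatorname{supp}G_\theta$ is a bi-Lipschitz image of a set within distance $C\lambda^{\rho^*}$ of an $(n-\kappa)$-plane. Hence Lemma 4.1(3) applies with
$$M\lesssim\lambda^{(n-\kappa)(\delta-\rho)+\kappa(\rho^*-\rho)}=\lambda^{d-d^*}.$$
This proves (4.7) in all cases.

**Step 4 – Summation over the cells.** Since $J>nt$, Hölder's inequality and (4.7) give
$$\|u_\theta\|_p\lesssim(\det\Lambda)^{-t}\omega^{2J}\mathcal B\,\|G_\theta\|_2 .$$
We use the $p$-triangle inequality, and then Hölder's inequality in $\theta$. As $2J/t\le4J$, (4.6) yields
$$\Big\|\sum_\theta u_\theta\Big\|_p\lesssim\mathcal B\Big(R^{\kappa-n}S^{-\kappa/2}\sum_\theta\omega(\theta,S)^L\Big)^t\Big(\sum_\theta\|G_\theta\|_2^2\Big)^{1/2}.$$
Now (4.1) follows from Definition 3.1(c) and $\sum\chi_\theta\le1$. ∎

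**Notation.** From here to the end of Section 5, $m(p)$ stands for $m_\kappa^*(p)$ if (U) holds, and for $m_\kappa(p)$ otherwise. We put
$$\|f\|_{p,k}=\Big(\sum_{Q\in\mathcal D_k}|Q|\,\|f\|_{L^\infty(Q)}^p\Big)^{1/p}.$$

**Proposition 4.3.** *Let $\lambda=2^j$, let $a\in\mathcal A_\lambda$ be supported where $|\xi/\lambda-\xi_0|\le c/2$, and let $T=T_a^\varphi$. For each $p\neq 2$ there is $\varepsilon>0$ such that, for $0\le k\le j$,*
$$2^{jm(p)}\|Tf\|_p\lesssim2^{-\varepsilon(j-k)}\|f\|_{p,k}\qquad(0<p<2), \tag{4.8}$$
$$2^{jm(p)}\big\|\mathbb E_k|Tf|\big\|_p\lesssim2^{-\varepsilon(j-k)}\|f\|_p\qquad(2<p\le\infty). \tag{4.9}$$

*Proof.*

**Step 1 – The case $p\le1$.** First let $k\ge\delta j$. By the $p$-triangle inequality we may assume that $f$ is supported in one cube $Q\in\mathcal D_k$, with centre $y$. Put $R=\min\{\lambda^\rho,2^k\}$. Then $R\ge2^{k\rho}$, and $R=\lambda^\rho$ if $d^*>0$.

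Write $\widehat f=e^{-iy\cdot\xi}g$. By Plancherel's theorem, $R^{|\alpha|}\|\partial^\alpha g\|_2\lesssim|Q|^{1/2}\|f\|_\infty$. Since $b=n-\rho(n-\kappa)$, Proposition 4.2 gives
$$\|Tf\|_p\lesssim\mathcal B\,2^{kbt}\|f\|_{p,k}=2^{-jm(p)}2^{-bt(j-k)}\|f\|_{p,k}.$$

If $k<\delta j$, apply this with $k'=\lceil\delta j\rceil$. We have $\|f\|_{p,k'}\le\|f\|_{p,k}$ and $j-k'\ge(1-\delta)(j-k)-1$. So (4.8) holds with $\varepsilon=(1-\delta)bt$.

**Step 2 – The adjoint.** We prove that
$$\|T^*f\|_1\lesssim2^{jb/2}2^{-\varepsilon(j-k)}\|f\|_{1,k}. \tag{4.10}$$
As before, assume that $k\ge\delta j$ and that $f$ is supported in $Q\in\mathcal D_k$, now with centre $x_0$. Keep the same $R$. With $g=e^{i\varphi(x_0,\xi)}W_a^*f$ and $\varphi_0=\varphi-x\cdot\xi$,
$$T^*f(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi-\varphi_0(x_0,\xi))}\,\psi_0\big(2(\xi/\lambda-\xi_0)/c\big)\,e^{-ix_0\cdot\xi}g(\xi)\,d\xi .$$

The difference $\nabla_\xi\varphi(x,\xi)-\nabla_\xi\varphi(x_0,\xi)$ is $x-x_0$ multiplied by a matrix whose entries satisfy the $S^0_{1,0}$ estimates on $\operatorname{supp}a$. Hence
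$$R^{|\alpha|}\partial^\alpha g=e^{i\varphi(x_0,\xi)}\sum_{|\beta|\le|\alpha|}W_{a_{\alpha\beta}}^*\big((R(x-x_0))^\beta f\big),\qquad a_{\alpha\beta}\in\mathcal A_\lambda.$$
By the dual form of Lemma 4.1(2), this has $L^2$ norm $O(\|f\|_2)$.

The phases $x\cdot\xi-\varphi_0(x_0,\xi)$ are normalised and have rank at most $\kappa$ on $B(\xi_0,c_0)$, with bounds uniform in $x_0$. We take $c$ small enough for them too. Proposition 4.2, with $p=1$ and $\mathcal B=1$, now gives (4.10) as in Step 1.

**Step 3 – Interpolation and duality.** Write $f=\sum_{Q\in\mathcal D_k}c_Qh_Q$, where $c_Q=\|f\|_{L^\infty(Q)}$ and $|h_Q|\le1_Q$. Fix the $h_Q$, and apply the Riesz–Thorin theorem to the map $(c_Q)\mapsto T\sum c_Qh_Q$. At $p=1$ use Step 1. At $p=2$ use Lemma 4.1(1), noting that $m(2)=-d/2$. Since $m(p)$ is affine in $1/p$ for $1\le p\le2$, this proves (4.8).

Interpolate (4.10) in the same way. For $2\le p\le\infty$, the function $m(p)$ is affine in $1/p$ and $m(\infty)=-b/2$. So (4.9) follows from
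$$\big\|\mathbb E_k|u|\big\|_p=\sup\{|\langle u,h\rangle|:\|h\|_{p',k}\le1\}.\qquad∎$$

## 5. Triebel–Lizorkin and Besov–Lipschitz estimates

We first check that a dyadic piece almost preserves the size of the frequency.

**Lemma 5.1.** *Let $T$ be as in Proposition 4.3, with $a$ also supported where $2^{j-1}\le|\xi|\le2^{j+1}$. If $|k-j|\ge4$, then for all $M$ and $0<p\le\infty$,*
$$\|\psi_k(D)Tf\|_p\lesssim2^{-M(j+k)}\|f\|_{p,j}.$$

*Proof.* Integration by parts in $\xi$ writes the kernel of $T$ as
$$K(x,y)=(2\pi)^{-n}\langle x-y\rangle^{-2M'}\int e^{i(\varphi(x,\xi)-y\cdot\xi)}\tilde a(x,\xi)\,d\xi,$$
where $\tilde a=e^{-i\varphi_0}(1-\Delta_\xi)^{M'}(e^{i\varphi_0}a)$ and $M'$ is arbitrary. By §2.4, $|\partial_x^\beta\tilde a|\lesssim2^{j\delta|\beta|}$.

By (2.1) and Euler's identity, $|\nabla_x\varphi-\xi|\le|\xi|/2$ on $\operatorname{supp}a$. So $|\nabla_x\varphi-\zeta|\gtrsim2^{\max\{j,k\}}$ for $\zeta\in\operatorname{supp}\psi_k$, while the higher $x$-derivatives of $\varphi$ are $O(2^j)$. In
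$$\partial_\zeta^\alpha\int e^{-i(x-y)\cdot\zeta}K(x,y)\,dx,$$
each integration by parts in $x$ therefore gains $2^{-(1-\delta)\max\{j,k\}}$. Inverting the Fourier transform, we see that $\psi_k(D)T$ has a kernel which is $O(2^{-M(j+k)}\langle x-y\rangle^{-M})$ for every $M$.

For $p\ge1$ apply Young's inequality. For $p<1$, split $f$ over $\mathcal D_j$ and use the $p$-triangle inequality. This costs at most $2^{jn/p}$, which is absorbed by increasing $M$. ∎

We can now prove the main theorem. On distributions, $T_a^\varphi f$ is understood as $\sum_jT^\varphi_{a\psi_j}f$.

**Theorem 5.2.** *Let $1\le\kappa\le n-1$, $0\le\rho\le1$ and $0\le\delta<1$. Let $\varphi\in\Phi^2$ be SND, and let $a\in S^{m_\kappa(p)}_{\rho,\delta}(\mathbb R^n)$, where*
$$m_\kappa(p)=-\big(\kappa+(n-\kappa)(1-\rho)\big)\Big|\frac1p-\frac12\Big|-\frac{n(\delta-\rho)_+}{\max\{p,2\}}.$$
*Assume that $T_a^\varphi$ has rank at most $\kappa$. Then for all $s\in\mathbb R$ and $0<q\le\infty$, the operator $T_a^\varphi$ is bounded*

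1. *from $F^s_{p,q}$ to $F^s_{p,p}$, if $\frac n{n+1}<p<2$;*
2. *from $F^s_{p,p}$ to $F^s_{p,q}$, if $2<p<\infty$;*
3. *on $B^s_{p,q}$, if $\frac n{n+1}<p\le\infty$.*

*In particular, it is bounded on $F^s_{p,q}$ for $q\ge p$ in case 1, for $q\le p$ in case 2, and for $p=q=2$.*

*Under (U), the same holds with the order $m_\kappa^*(p)$ of (1.4). If $a$ vanishes for $|\xi|\le2$, the condition $p>\frac n{n+1}$ may be replaced by $p>0$.*

*Proof.*

**Step 1 – Reductions.** Theorem 2.5 handles $a\psi_0$. This is the only use of $p>\frac n{n+1}$.

Split $\psi$ into finitely many smooth pieces $\tilde\psi$, each supported in $\operatorname{supp}\psi\cap B(\xi_0,c/2)$ for some $\xi_0\in\operatorname{supp}\psi$. If $c_0$ is small, then $B(\xi_0,c_0)\subset\Gamma$ for every piece that contributes. Fix one such piece. By §2.4 and (F3), we may assume that $\varphi$ is normalised at $\xi_0$.

For $j\ge1$, let $U_j$ be the FIO with amplitude $a(x,\xi)\tilde\psi(2^{-j}\xi)$. Proposition 4.3 and Lemma 5.1 apply to $2^{-jm(p)}U_j$. With $f_j$ and $f_j^*$ as in (F2), we must estimate $\sum_j2^{-js}U_jf_j$. Note that $\|f_j\|_{p,j}=\|f_j^*\|_p$. Write
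$$U_jf_j=h_j+r_j,\qquad h_j=\Psi_j(D)U_jf_j,\qquad r_j=\sum_{|k-j|\ge4}\psi_k(D)U_jf_j .$$
By Lemma 5.1,
$$\|r_j\|_p\lesssim2^{-j}\|f_j^*\|_p. \tag{5.1}$$
Grouping the terms by $k$, the same lemma and (F1) bound $\sum2^{-js}r_j$ in each target space by $C\sup_j\|f_j^*\|_p$. By (F1) and (F2), it remains to estimate the sequence $(h_j)$.

**Step 2 – The case $p<2$.** We use a stopping time decomposition of the kind employed in [HNS]. Put $F=\sup_jf_j^*$, so that $\|F\|_p\lesssim\|f\|_{F^s_{p,q}}$. For $i\in\mathbb Z$, let $\mathcal W_i$ consist of the maximal cubes among the dyadic cubes of side at most one contained in $\{F>2^i\}$.

Let $f_{j,i}=f_j1_{\{2^i<f_j^*\le2^{i+1}\}}$. The set in this indicator is a union of cubes of $\mathcal D_j$, each contained in exactly one cube of $\mathcal W_i$. Thus
$$f_j=\sum_{\nu=0}^jf_j^\nu,\qquad f_j^\nu=\sum_i\ \sum_{Q\in\mathcal W_i\cap\mathcal D_{j-\nu}}f_{j,i}1_Q .$$
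For fixed $j$, the $f_{j,i}$ live on disjoint sets. For fixed $\nu$, a cube $Q$ determines $j$. Hence
$$\sum_{j\ge\nu}\|f_j^\nu\|_{p,j-\nu}^p\le\sum_i\sum_{Q\in\mathcal W_i}2^{(i+1)p}|Q|\lesssim\|F\|_p^p .$$
By (4.8), $\|U_jf_j^\nu\|_{\ell^p(L^p)}\lesssim2^{-\varepsilon\nu}\|F\|_p$. Summing in $\nu$ and using (5.1) gives $\|h_j\|_{\ell^p(L^p)}\lesssim\|F\|_p$. This proves part 1.

**Step 3 – The case $2<p<\infty$.** This step is a variant of the sharp function argument of [PRS]. We may assume $q\le1$. Put $g_j=\mathbb E_j|U_jf_j|$, and let $x_Q$ be the centre of $Q$. For every $r>0$, and $M>n+n/r$,
$$|h_j(x)|\lesssim\sum_{Q\in\mathcal D_j}\langle2^j(x-x_Q)\rangle^{-M}g_j(x_Q)\lesssim\mathcal M_rg_j(x). \tag{5.2}$$
So by (F4) it suffices to estimate $(g_j)$.

For $j\ge k$, Jensen's inequality gives $\mathbb E_kg_j^q\le(\mathbb E_k|U_jf_j|)^q$. Apply Lemma 2.1 with the exponent $p/q$, put $j=k+\nu$, and use (4.9):
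$$\begin{aligned}\Big\|\sum_jg_j^q\Big\|_{p/q}&\lesssim\sum_{\nu\ge0}\Big\|\sup_k\big(\mathbb E_k|U_{k+\nu}f_{k+\nu}|\big)^q\Big\|_{p/q}\\&\le\sum_{\nu\ge0}\Big(\sum_k\big\|\mathbb E_k|U_{k+\nu}f_{k+\nu}|\big\|_p^p\Big)^{q/p}\lesssim\sum_{\nu\ge0}2^{-\varepsilon\nu q}\Big(\sum_j\|f_j\|_p^p\Big)^{q/p}.\end{aligned}$$
This proves part 2.

**Step 4 – Besov–Lipschitz spaces.** It suffices to show that $\|h_j\|_p\lesssim\|f_j^*\|_p$. For $p<2$, use (4.8) with $k=j$ and (5.1). For $p=2$, use Lemma 4.1(1). For $p>2$, use (4.9) with $k=j$ and (5.2). ∎

## 6. Sharpness of the order

Let $\vartheta$ be real, smooth away from the origin and positively homogeneous of degree one, with
$$\vartheta(\xi)=\frac{\xi_1^2+\dots+\xi_\kappa^2}{2\xi_n}\qquad\text{on }\Gamma=\{\xi_n>|\xi|/2\}.$$
The phase $\varphi=x\cdot\xi+\vartheta(\xi)$ lies in $\Phi^2$ and is SND. On $\Gamma$ it has rank $\kappa$ and satisfies (U).

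**Theorem 6.1.** *Let $0<p<\infty$ and $m>m_\kappa^*(p)$. There is $a\in S^m_{\rho,\delta}$, supported in a closed subcone of $\Gamma$, such that $T_a^\varphi$ is unbounded from $F^s_{p,q_1}$ to $F^s_{p,q_2}$, and from $B^s_{p,q_1}$ to $B^s_{p,q_2}$, for all $s,q_1,q_2$.*

*Proof.* For each large $\lambda$ we construct an amplitude $a_\lambda$, uniformly bounded in $S^0_{\rho,\delta}$ and supported where $\xi\in B(\lambda e_n,\lambda/4)$. We also construct a Schwartz function $f\ne0$ with
$$\|T^\varphi_{a_\lambda}f\|_p\gtrsim\lambda^{-m_\kappa^*(p)}\|f\|_p. \tag{6.1}$$
Both $f$ and $T^\varphi_{a_\lambda}f$ will have spectrum in $B(\lambda e_n,\lambda/2)$. On such functions all the norms in question are comparable to $\lambda^s\|\cdot\|_p$. So the amplitude $a=\sum\lambda^ma_\lambda$, summed over large powers of $16$, proves the theorem.

**Step 1 – Wave packets.** Put $t=\frac1p-\frac12$ and
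$$R=\lambda^\rho,\quad\Delta=\lambda^{\max\{\rho,\delta\}},\quad\sigma=\max\{R^{-1},R/\lambda\},\quad h=\max\{\sigma,\Delta/\lambda\},\quad\Xi=R^n(R\sigma)^{-\kappa/2}.$$
Then $(\Delta/R)^n=\lambda^d$ and $(h/\sigma)^\kappa=\lambda^{d^*}$. With $c=1/100$, define
$$\mathcal Z=(\lambda e_n+\Delta\mathbb Z^n)\cap B(\lambda e_n,c\lambda),\qquad\mathcal N_\zeta=(\zeta+R\mathbb Z^n)\cap B(\zeta,c\Delta)\quad(\zeta\in\mathcal Z).$$
We have $\#\mathcal Z\sim(\lambda/\Delta)^n$. The sets $\mathcal N_\zeta$ have a common cardinality comparable to $\lambda^d$, and $\mathcal N_\zeta=\{\zeta\}$ if $\delta\le\rho$. The index $\nu$ runs over their union, which is $R/2$-separated. Put
$$\beta_\nu(\xi)=\psi_0\Big(\frac{\xi-\nu}{cR}\Big),\qquad\widehat k_\nu=e^{i\vartheta}\beta_\nu,\qquad x_\nu=-\nabla\vartheta(\nu).$$

After the substitution $\xi=\nu+Rz$, the phase of $k_\nu(x)$ is, up to a constant, $R(x-x_\nu)\cdot z+(R^2/\lambda)\tilde\vartheta(z)$. Here $\tilde\vartheta$ has bounded derivatives and a uniformly non-degenerate Hessian in $z_1,\dots,z_\kappa$. Stationary phase in these variables gives $|k_\nu|\lesssim\Xi$. For $|x-x_\nu|\gg\sigma$, integration by parts gives $|k_\nu(x)|\lesssim|x-x_\nu|^{-n}$. So, for a large constant $C_0$,
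$$|k_\nu(x)|\lesssim\Xi\Big\langle\frac{x-x_\nu}\sigma\Big\rangle^{-n},\qquad\int_{B(x_\nu,C_0\sigma)}|k_\nu|^2\sim\|k_\nu\|_2^2\sim R^n. \tag{6.2}$$

The first $\kappa$ coordinates of $x_\nu$ are $-\nu_i/\nu_n$. Hence a ball of radius $r\ge\sigma$ contains $x_\nu$ for $O((\lambda/R)^nr^\kappa)$ indices $\nu$. Likewise, a ball of radius $O(h)$ contains $x_\zeta$ for $O(M)$ indices $\zeta\in\mathcal Z$, where
$$M=(\lambda/\Delta)^nh^\kappa.$$
Also $|x_\nu-x_\zeta|\lesssim h$ for $\nu\in\mathcal N_\zeta$.

It follows that $G=(\sum|k_\nu|^2)^{1/2}$ satisfies $\|G\|_2^2\sim\lambda^n$ and $\|G\|_\infty^2\lesssim\lambda^nR^{n-\kappa}$. Therefore
$$\|G\|_p\lesssim\lambda^{n/2}R^{-(n-\kappa)t}\quad(p\ge2),\qquad\|G\|_p\gtrsim\lambda^{n/2}R^{-(n-\kappa)t}\quad(p\le2). \tag{6.3}$$
Finally, let $\widehat k(\xi)=\psi_0(4(\xi/\lambda-e_n))$. Then $k_\nu*k=k_\nu$ and $\|k\|_p\sim\lambda^{n-n/p}$.

**Step 2 – The case $p\ge2$.** By Khintchine's inequality there are signs $\epsilon_\nu$ for which $\widehat f=e^{-i\vartheta}\sum\epsilon_\nu\beta_\nu$ satisfies $\|f\|_p\lesssim\|G\|_p$. Take
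$$a_\lambda(x,\xi)=\sum_{\zeta}\sum_{\nu\in\mathcal N_\zeta}\epsilon_\nu e^{ix\cdot(\zeta-\nu)}\psi_0\Big(\frac{\xi-\nu}{2cR}\Big).$$
Then $|T^\varphi_{a_\lambda}f(x)|\sim\lambda^dR^n|\check\psi_0(cRx)|\,|\sum_\zeta e^{ix\cdot\zeta}|$. This is $\gtrsim\lambda^n$ within distance $1/\lambda$ of each point of $2\pi\Delta^{-1}\mathbb Z^n\cap B(0,1/R)$. There are $\gtrsim\lambda^d$ such points. So $\|T^\varphi_{a_\lambda}f\|_p\gtrsim\lambda^{n+(d-n)/p}$, and (6.3) gives (6.1).

**Step 3 – The case $p<2$, $\delta\le\rho$.** Take $f=k$ and $a_\lambda=\sum\epsilon_\nu\beta_\nu$. For suitable signs, $\|T^\varphi_{a_\lambda}k\|_p\gtrsim\|G\|_p\gtrsim\lambda^{bt}\|k\|_p$. This is (6.1).

**Step 4 – A square function for $\delta>\rho$.** We claim that for each Schwartz function $f$ there is an amplitude $a_\lambda$ of the required kind with
$$\|T^\varphi_{a_\lambda}f\|_p\gtrsim\|\mathcal Sf\|_p,\qquad\mathcal Sf=\Big(\sum_\zeta\Big(\sum_{\nu\in\mathcal N_\zeta}|k_\nu*f|\Big)^2\Big)^{1/2}. \tag{6.4}$$
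By averaging, some translate $\{z_l\}$ of $R^{-1}\mathbb Z^n$ satisfies $R^{-n}\sum_l\mathcal Sf(z_l)^p\ge\|\mathcal Sf\|_p^p$. Let $\chi$ be a Schwartz function with compact spectrum, equal to one at $0$ and to zero on $\mathbb Z^n\setminus0$. Put $c_\nu(x)=\sum_l\gamma_{\nu l}\chi(R(x-z_l))$ with $|\gamma_{\nu l}|=1$, and
$$v_\zeta(x)=\sum_{\nu\in\mathcal N_\zeta}c_\nu(x)e^{-ix\cdot\nu}(k_\nu*f)(x).$$
Choose the $\gamma_{\nu l}$ so that every summand is non-negative at every $z_l$. The amplitude
$$a_\lambda=\sum_\zeta\epsilon_\zeta\sum_{\nu\in\mathcal N_\zeta}c_\nu(x)e^{ix\cdot(\zeta-\nu)}\beta_\nu(\xi)$$
is bounded in $S^0_{\rho,\delta}$, and $T^\varphi_{a_\lambda}f=\sum\epsilon_\zeta e^{ix\cdot\zeta}v_\zeta$. Each $v_\zeta$ has spectrum in $B(0,CR)$. Write $\mathbf E$ for expectation. The inequalities of Khintchine and Plancherel–Pólya give
$$\mathbf E\|T^\varphi_{a_\lambda}f\|_p^p\sim\mathbf E\Big\|\sum\epsilon_\zeta v_\zeta\Big\|_p^p\gtrsim R^{-n}\sum_l\mathbf E\Big|\sum\epsilon_\zeta v_\zeta(z_l)\Big|^p\sim R^{-n}\sum_l\mathcal Sf(z_l)^p .$$
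This proves (6.4).

**Step 5 – The case $p\le1$, $\delta>\rho$.** Take $f=k$, and put $W=\sum_\nu|k_\nu|1_{B(x_\nu,C_0\sigma)}$. By (6.2) and the counts in Step 1,
$$\|W\|_\infty\lesssim W_0:=\Xi(\lambda/R)^n\sigma^\kappa,\qquad\|W\|_1\gtrsim\lambda^n/\Xi=W_0R^{\kappa-n}.$$
So $\|W\|_p\gtrsim W_0R^{(\kappa-n)/p}$. At each point only $O(M)$ of the sets $\mathcal N_\zeta$ contribute to $W$. By Cauchy–Schwarz, $\mathcal Sk\gtrsim M^{-1/2}W$. Hence
$$\|\mathcal Sk\|_p\gtrsim M^{-1/2}W_0R^{(\kappa-n)/p}\sim\lambda^{bt+(d-d^*)/2}\|k\|_p .$$
With (6.4), this is (6.1).

**Step 6 – The case $1<p<2$, $\delta>\rho$.** The number $h^nR^n(R\sigma)^{-\kappa}$ is at least one; let $I$ be its integer part. Take
$$f=\sum_{i=1}^I\epsilon_ik(\cdot-y_i),$$
with independent random signs and independent points $y_i$ uniformly distributed in $B(0,C_1h)$, where $C_1$ is large. Since $p\le2$, we have $\mathbf E\|f\|_p\le I^{1/p}\|k\|_p$.

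Let $\nu\in\mathcal N_\zeta$ and $|x-x_\zeta|\le h$. By (6.2), $(k_\nu*f)(x)$ is a sum of independent symmetric terms of size $O(\Xi)$, and its variance is comparable to $Ih^{-n}R^n\sim\Xi^2$. Its fourth moment is thus $O(\Xi^4)$, and Hölder's inequality gives $\mathbf E|(k_\nu*f)(x)|\gtrsim\Xi$.

The function $V=\sum_\zeta1_{B(x_\zeta,h)}$ satisfies $V\lesssim M$ and $\int V\sim Mh^{n-\kappa}$. By convexity,
$$\mathbf E\|\mathcal Sf\|_p\gtrsim\Xi\lambda^d\|V^{1/2}\|_p\gtrsim\Xi\lambda^dM^{1/2}h^{(n-\kappa)/p}\sim\lambda^{bt+d/2-d^*t}\,I^{1/p}\|k\|_p .$$
So some realisation $f\neq0$ has $\|\mathcal Sf\|_p\gtrsim\lambda^{-m_\kappa^*(p)}\|f\|_p$, and (6.4) gives (6.1). ∎

## 7. Estimates for operators on manifolds

We end with the Seeger–Sogge–Stein estimate under the rank condition alone. The class $I^m_\rho$ is that of Hörmander [H1].

**Theorem 7.1.** *Let $X$ and $Y$ be smooth $n$-dimensional manifolds. Let $\mathcal C\subset(T^*X\setminus0)\times(T^*Y\setminus0)$ be a homogeneous canonical relation which is locally a canonical graph. Suppose that the differential of the projection $\mathcal C\to X\times Y$ has rank at most $n+\kappa$ everywhere. If $\frac12<\rho\le1$, $1<p<\infty$ and*
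$$m\le-\big(\kappa+(n-\kappa)(1-\rho)\big)\Big|\frac1p-\frac12\Big|,$$
*then every $T\in I^m_\rho(X,Y;\mathcal C)$ is continuous from $L^p_{\rm comp}(Y)$ to $L^p_{\rm loc}(X)$.*

*Proof.* By a microlocal partition of unity we may work in an arbitrarily small conic neighbourhood of a point of $\mathcal C$. In suitable coordinates, and modulo a smoothing operator, $T=T_a^\varphi$ with $a\in S^m_{\rho,1-\rho}$ and $\det\varphi_{x\xi}\ne0$; see [H1] and [H2, §25.3]. The phase is defined conically near a point $(x_0,\xi_0)$ with $|\xi_0|=1$. The projection becomes $(x,\xi)\mapsto(x,\nabla_\xi\varphi)$, so $\operatorname{rank}\varphi_{\xi\xi}\le\kappa$.

Take $\nabla_\xi\varphi(x,\xi_0)$ as the new $x$-coordinate. Then $\varphi=x\cdot\xi+\varphi_0$, where $\varphi_0$ vanishes to second order at $\xi=\xi_0$. Let $\beta$ be a real bump function equal to one near $x_0$, and put
$$\tilde\varphi(x,\xi)=x\cdot\xi+\beta(x)\,\psi_0\Big(\frac{\xi/|\xi|-\xi_0}r\Big)\varphi_0(x,\xi).$$
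This phase belongs to $\Phi^2$. We have $\tilde\varphi_{x\xi}=I+O(r)$, so it is SND for small $r$. On the cone $\Gamma=\{|\xi/|\xi|-\xi_0|<r\}$, its Hessian in $\xi$ is $\beta(x)\varphi_{\xi\xi}$, which has rank at most $\kappa$.

If the microlocal neighbourhood is small enough, then $T_a^\varphi=T_a^{\tilde\varphi}$ and Definition 2.3 is satisfied. Here $d=0$, and Theorem 5.2 with $s=0$ and $q=2$ gives the result. ∎
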